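\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\overline{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Polynomial invariants and local moves]
{Polynomial invariants and local moves\\ for virtual and classical knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which polynomial invariants are characterized by finitely many local moves. For virtual knots, we answer this question for every reduction of the generalized Alexander polynomial: the reduction modulo an ideal $I$ has such a characterization if and only if $\Z[s^{\pm1},t^{\pm1}]/I$ becomes finite when $1-st$ is inverted. This covers the writhe polynomial and its analogues of all higher orders. For classical knots, we prove that no finite set of local moves characterizes the Alexander, Jones, or HOMFLYPT polynomial, Khovanov homology, or knot Floer homology.
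\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

One way to explain what a knot invariant measures is to find local moves that connect exactly the knots on which it agrees. This was done for the Arf invariant by Kauffman \cite{Kau}, for Vassiliev invariants of bounded order by Goussarov \cite{Gou} and Habiro \cite{Hab}, and for the S-equivalence class by Naik and Stanford \cite{NS}. For virtual knots, Satoh and Taniguchi \cite{ST} treated the odd writhe by $\Xi$-moves, and Nakamura, Nakanishi, and Satoh \cite{NNS} treated the writhe polynomial by shell moves.

All knots in this paper are oriented, and a local move replaces one fixed tangle by another. We call an invariant of classical (or virtual) knots {\it local} if there is a finite set of classical (or virtual) local moves with the following property: two knots have the same invariant exactly when they are connected, through knots, by these moves and Reidemeister moves. Nikonov \cite{Nik} studies essentially this notion under the name of skein invariants, and shows by counting that non-local invariants exist.

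The generalized Alexander polynomial $G_K\in\Lambda=\Z[s^{\pm1},t^{\pm1}]$ of a virtual knot $K$ is defined up to powers of $st$ and has the form
$$G_K=(1-s)(1-t)(1-st)\,\bG_K$$
with $\bG_K\in\Lambda$ \cite{Saw,SW}. For an ideal $I$, we write $\bG_K\doteq\bG_{K'}\pmod I$ if $\bG_{K'}-(st)^k\bG_K\in I$ for some $k\in\Z$. By Mellor \cite{Mel}, the odd writhe and the writhe polynomial are equivalent to $\bG_K$ modulo $(1+s,1+t)$ and modulo $(1-st)$, respectively. The next order in $1-st$ gives his second-order writhe polynomial. Thus the theorems of \cite{ST,NNS} say that two particular reductions of $\bG_K$ are local. We first show that the same is true in every order.

\begin{theorem}\label{thm11}
For each $n\geq1$, there is a finite set $\mathcal{M}_n$ of local moves such that the following are equivalent for virtual knots $K$ and $K'$.
\begin{itemize}
\item[{\rm (i)}] $\bG_K\doteq\bG_{K'}\pmod{(1-st)^n}$.
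\item[{\rm (ii)}] $K$ can be transformed into $K'$ by moves in $\mathcal{M}_n$.
\end{itemize}
In particular, $G_K\doteq G_{K'}$ if and only if {\rm (ii)} holds for all $n$.
\end{theorem}

The main theorem determines all local reductions.

\begin{theorem}\label{thm12}
For an ideal $I$ of $\Lambda$, the following are equivalent.
\begin{itemize}
\item[{\rm (i)}] The invariant $\bG_K$ modulo $I$ is local.
\item[{\rm (ii)}] The ring $(\Lambda/I)[(1-st)^{-1}]$ is finite (possibly zero).
\end{itemize}
\end{theorem}

For example, every evaluation of $\bG_K$ in a finite field is local, while the evaluation at nonzero complex numbers $(a,b)$ is local only for $ab=1$. The polynomial $G_K$ itself is not local. The reason is that finitely many moves preserving a determinant must also preserve the corank of its matrix modulo most primes. The same obstruction applies to classical knots.

\begin{theorem}\label{thm13}
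None of the following invariants of classical knots is local, and neither is any combination of them: the determinant, the Alexander polynomial, the Jones polynomial, the HOMFLYPT polynomial, Khovanov homology, and knot Floer homology.
\end{theorem}

The method of sliding with shells and collecting snails is due to \cite{NNS}. We apply it to whole tangles instead of single chords, in an induction modeled on \cite{Gou,Hab}. The closest earlier result in all orders is that of Meilhan and Yasuhara \cite{MY} on the Alexander polynomial of long welded knots. There each order contributes one integer, whereas here it contributes a group of infinite rank. Our sets of moves are constructed inductively and are far from minimal; for $n=1$, the two moves of \cite{NNS} are much simpler. We do not know whether the Jones polynomial of {\it virtual} knots is local.

The plan of the paper is as follows. Section~\ref{sec2} attaches matrices to tangles and constructs some basic tangles. Sections~\ref{sec3} and \ref{sec4} treat the case where $1-st$ is nilpotent modulo $I$, and prove Theorem~\ref{thm11}. Sections~\ref{sec5} and \ref{sec6} prove the two implications of Theorem~\ref{thm12}. Section~\ref{sec7} proves Theorem~\ref{thm13}.

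\section{Tangles and shells}\label{sec2}

We use Gauss diagrams \cite{GPV}. Each chord has a sign $\varepsilon$ and runs from its {\it tail} (the overcrossing) to its {\it head}. The {\it exponent} of the tail is $\varepsilon$, and that of the head is $-\varepsilon$. A {\it closed diagram} lies on one circle, and a {\it string diagram} lies on $p\geq1$ numbered arcs. A {\it long diagram} is a string diagram with $p=1$. We write $TT'$ for $T$ followed by $T'$, and $1$ for a string diagram without chords. Joining the arcs of $T$ in the order $1,\dots,p$ gives a long diagram $\langle T\rangle$. A diagram {\it contains} $T$ if it has $p$ disjoint intervals, in any order, which carry a copy of $T$ and no other endpoints.

A {\it tangle} is a diagram on $p$ arcs whose initial and terminal points are numbered independently. Two tangles $T$ and $C$ with the same $p$ glue to a diagram $T\cup C$. A {\it local move} $T\leftrightarrow T'$ replaces $T\cup C$ by $T'\cup C$, or conversely, whenever both lie on one circle. Such a $C$ is called {\it admissible}. All the moves that we construct are pairs of string diagrams, so they apply to long diagrams as well.

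Put $u=st$ and $\theta=(1-s)(1-t)(1-u)$. The {\it vertices} of a diagram are the endpoints of chords and finitely many marked points, which we add freely. They cut the diagram into {\it edges} $e$, each with a variable $x_e$. A vertex $v$ with incoming edge $e$ and outgoing edge $e'$ has the relation
$$r_v=\begin{cases}
x_{e'}-x_e & (v\mbox{ is a marked point}),\\
x_{e'}-s^{\varepsilon}x_e & (v\mbox{ is a tail}),\\
x_{e'}-t^{\varepsilon}x_e-(1-u^{\varepsilon})x_f & (v\mbox{ is a head}),
\end{cases}$$
where $\varepsilon$ is the sign of the chord and $f$ is the edge entering its tail. We index the row $r_v$ by $e'$. For a closed diagram $D$, let $G_D=\theta\,\bG_D$ be the determinant of the resulting square matrix. Up to conventions this is the generalized Alexander polynomial, and Reidemeister moves multiply it by powers of $u$ \cite{Saw,SW,Mel}.

For a string diagram $T$, let $\omega_T$ be the determinant obtained by omitting the columns of the $p$ initial edges. This matrix is unitriangular modulo $1-u$. Hence $\omega_T$ is a unit in the localization $\Omega$ of $\Lambda$ at $1+(1-u)\Lambda$, and the relations express the terminal variables as $x_{\rm out}=M_Tx_{\rm in}$ with $M_T\in GL_p(\Omega)$. Modulo $1-u$, the matrix $M_T$ is diagonal, and its $i$th entry is $s$ raised to the sum of the exponents on the $i$th arc. Marked points do not affect $G_D$, $\omega_T$, or $M_T$.

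\begin{lemma}\label{lem21}
Suppose that a closed or string diagram $D$ contains a string diagram $T$. Discard the interior edges of $T$, and replace its relations by $x_{\rm out}-M_Tx_{\rm in}$. Then $G_D$ or $\omega_D$ is $\omega_T$ times the determinant of the new system, and $M_D$ is unchanged.
\end{lemma}

\begin{proof}
Multiply the rows of $T$ by the inverse of the matrix defining $\omega_T$. Each interior edge then occurs only in its own row, with coefficient $1$, and can be eliminated.
\end{proof}

If $\omega_T=1$, this elimination takes place over $\Lambda$. Writing $G_L$ for the polynomial of the closure of a long diagram $L$, we obtain
\begin{equation}\label{eq1}
\omega_{TT'}=\omega_T\omega_{T'},\qquad M_{TT'}=M_{T'}M_T,\qquad G_L=\omega_L(1-M_L).
\end{equation}
We write $T\equiv_nT'$ if $(\omega_T,M_T)\equiv(\omega_{T'},M_{T'})$ modulo $(1-u)^n$. By Lemma~\ref{lem21}, a move $T\leftrightarrow T'$ with $T\equiv_nT'$ preserves $\omega$, $M$, and $G$ modulo $(1-u)^n$.

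\begin{definition}\label{def22}
For a string diagram $T$ and $k=(k_1,\dots,k_p)\in\Z^p$, let $T(k)$ be obtained by adding, for each $i$, $|k_i|$ nested chords with the sign of $k_i$. Their tails lie at the beginning of the $i$th arc and their heads at its end. We call these chords {\it shells}.
\end{definition}

A shell of sign $\varepsilon$ multiplies the input $x$ of its arc by $s^\varepsilon$, multiplies the output by $t^\varepsilon$, and then adds $(1-u^\varepsilon)x$. Therefore
\begin{equation}\label{eq2}
\omega_{T(k)}=\omega_T,\qquad
M_{T(k)}-1={\rm diag}(t^{k_i})\,(M_T-1)\,{\rm diag}(s^{k_i}).
\end{equation}

\begin{lemma}\label{lem23}
For any $f\in\Lambda$, there are string diagrams $H_f$ and $F_f$ on three arcs and $E_f$ on two arcs, all with $\omega=1$, whose matrices act as follows and fix the other variables.
\begin{itemize}
\item[{\rm (i)}] $H_f:\ x_3\mapsto x_3+(1-t)(1-u)f\,(x_2-x_1)$.
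\item[{\rm (ii)}] $F_f:\ x_2\mapsto x_2+wx_1$ and $x_3\mapsto x_3-wx_1$, where $w=(1-s)(1-u)f$.
\item[{\rm (iii)}] $E_f:\ x_2\mapsto x_2+\theta fx_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\gamma_{ij}^{\pm1}$ be a chord of sign $\pm$ from the $i$th arc to the $j$th. The two signs give inverse matrices. The matrices of $\gamma_{13}\gamma_{23}$ and $\gamma_{23}\gamma_{13}$ differ only in the third output, by $(1-t)(1-u)(x_2-x_1)$. Hence $\gamma_{13}\gamma_{23}\gamma_{13}^{-1}\gamma_{23}^{-1}$ realizes $f=t^{-2}$. The shells $(a,a,b)$ multiply $f$ by $s^at^b$, exchanging the first two arcs changes its sign, and products add the values of $f$.

(ii) In the same way, $\gamma_{12}\gamma_{13}\gamma_{12}^{-1}\gamma_{13}^{-1}$ realizes $f=t^{-1}$. Use the shells $(a,b,b)$, the exchange of the last two arcs, and products.

(iii) Join the first two arcs of $H_f(1,0,0)$. The factor $x_2-sx_1$ becomes $(1-s)x_1$.
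\end{proof}

\begin{lemma}\label{lem24}
Let $V$ consist of $u^{\pm1}$ and all $1+w$ with $w\in(1-s)(1-u)\Lambda$ or $w\in(1-t)(1-u)\Lambda$.
\begin{itemize}
\item[{\rm (i)}] For any $n$, each element of $1+(1-u)\Omega$ is congruent modulo $(1-u)^n$ to a product of elements of $V$.
\item[{\rm (ii)}] For a long diagram $L$ and $v\in V$, there are long diagrams $L'$ and $L''$ with the same closure such that
$$(\omega_{L'},M_{L'})=(\omega_L,M_L)\quad\mbox{and}\quad(\omega_{L''},G_{L''})=(v\omega_L,G_L).$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that the element is $1+(1-u)f$ with $f\in\Lambda$. After multiplying by a power of $u$, we have $f(1,1)=0$. Then $(1-u)f=w_1+w_2$ with $w_1$ and $w_2$ of the two kinds above. Write $1+w_1+w_2=(1+w_1)(1+w_2/(1+w_1))$, and replace $1/(1+w_1)$ by a polynomial modulo $(1-u)^n$.

(ii) Let $O^\varepsilon$ be the long diagram with one chord, of sign $\varepsilon$, whose head comes first. It has $(\omega,M)=(u^\varepsilon,1)$. For $v=u^\varepsilon$, put $L'=LO^\varepsilon O^{-\varepsilon}$. Cutting its closure inside $O^{-\varepsilon}$ gives $L''=(LO^\varepsilon)(-\varepsilon)$.

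For $w=(1-s)(1-u)f$, form $L'$ by joining the arcs $2,1,3$ of $F_fF_{-f}$ and then $L$. Cut its closure on the arc $2$ between the two factors to obtain $L''$. If $x$ is the input of $L''$, the variable $y$ on the arc $1$ satisfies $y=x-wy$.

For $w=(1-t)(1-u)f$, form $L'$ by joining the arc $1$ of $H_fH_{-f}$, then $L$, and then the arcs $2,3$. Cut its closure on the arc $1$ between the two factors. The output $y$ of $L''$ satisfies $y=M_Lx+w(x-y)$.

In the last two cases the remaining relations are triangular, so $\omega_{L''}=(1+w)\omega_L$ by Lemma~\ref{lem21}. In all cases $G_{L''}=G_{L'}=G_L$.
\end{proof}

\begin{lemma}\label{lem25}
For any string diagram $T$ and $n\geq1$, there is a string diagram $T^*$ with $TT^*\equiv_n1\equiv_nT^*T$.
\end{lemma}

\begin{proof}
Reverse the order of the endpoints on each arc of $T$ and change all signs. The new diagram $T'$ has equivalent relations, with inputs and outputs exchanged, so $M_{T'}=M_T^{-1}$. By Lemma~\ref{lem24}, applied repeatedly starting from $L=1$, there is a long diagram with $M=1$ and $\omega\equiv(\omega_T\omega_{T'})^{-1}$ modulo $(1-u)^n$. Insert it into an arc of $T'$.
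\end{proof}

\section{The nilpotent case (geometric part)}\label{sec3}

In this section and the next, we prove the following by induction on $n$.

\begin{theorem}\label{thm31}
For each $n\geq1$, there is a finite set $\cS_n$ of moves $T\leftrightarrow T'$ with $T\equiv_nT'$ that connects any two long diagrams $L$ and $L'$ with $L\equiv_nL'$.
\end{theorem}

For $\cS_1$ we take the exchanges of adjacent endpoints of two chords, and the deletions of a chord with adjacent endpoints. These remove all chords from any long diagram, and their two sides agree modulo $1-u$.

Suppose that $\cS_n$ is given. A {\it gate} is a string diagram $Y$ with $Y\equiv_n1$. The exponents on each arc of a gate have sum zero. By Lemma~\ref{lem25}, a move $T\leftrightarrow T'$ in $\cS_n$ is realized by inserting the gate $T^*T'$ and deleting the gate $TT^*$. By adding empty arcs, we may assume that these finitely many gates have the same number $p\geq2$ of arcs.

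For $i\ne j$, let $E^{ij}$ be the gate $E_{(1-u)^{n-1}}$ with its first arc placed at position $j$ and its second at position $i$. Using Lemma~\ref{lem25} again, choose a finite set $\cY$ of gates on $p$ arcs such that
\begin{itemize}
\item $\cY$ contains the gates above and all $E^{ij}$,
\item $\cY$ is closed under renumbering the arcs, and
\item each $Y\in\cY$ has a partner $Y^*\in\cY$ with $YY^*\equiv_{n+1}1$.
\end{itemize}
Let $e_1,\dots,e_p$ be the standard basis of $\Z^p$, and put $\mathbf{1}=e_1+\dots+e_p$.

\begin{lemma}\label{lem32}
For $Y\in\cY$ and $1\leq i\leq p$, there are products $Z$ and $Z'$ of gates of the form $E^{ab}(k)$ such that
$$Y(2e_i)\,Y\,Z\equiv_{n+1}Y(e_i)\,Y(e_i)\,Z'.$$
\end{lemma}

\begin{proof}
Both sides have $\omega=\omega_Y^2$. For a gate $X$, write $M_X\equiv1+(1-u)^nN_X$ modulo $(1-u)^{n+1}$, where $N_X$ has entries in $\Lambda/(1-u)=\Z[s^{\pm1}]$. Then $N$ is additive under products. By (\ref{eq2}), the matrix $N_{Y(2e_i)}-2N_{Y(e_i)}+N_Y$ has zero diagonal, and its entries are divisible by $(1-s)^2$. On the other hand, the only nonzero entry of $N_{E^{ab}(me_b)}$ is $s^m(1-s)(1-s^{-1})$, at position $(a,b)$. The first matrix is thus an integral combination of these.
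\end{proof}

\begin{definition}\label{def33}
The {\it shell moves of order $n+1$} are the following finitely many moves, where $Y\in\cY$ and $1\leq i\leq p$.
\begin{itemize}
\item[(S0)] Delete a chord whose tail is immediately followed by its head. Or delete two chords of opposite signs whose tails are adjacent and whose heads are adjacent in the opposite order.
\item[(S1)] $Y(\mathbf{1})\leftrightarrow Y$.
\item[(S2)] $Y(ae_i)\,\gamma\leftrightarrow\gamma\,Y$, where the chord $\gamma$ has an endpoint of exponent $a$ on the $i$th arc and its other endpoint on an additional arc.
\item[(S3)] $YY^*\leftrightarrow1$.
\item[(S4)] The move between the two sides in Lemma~\ref{lem32}, for one choice of $Z$ and $Z'$.
\end{itemize}
We write $\sim$ for the equivalence relation that they generate.
\end{definition}

The two sides of each move are $\equiv_{n+1}$-equivalent. For S0, direct substitution gives $(\omega,M)=(1,1)$. For S1 and S2, use (\ref{eq2}): the matrix $M_Y-1$ is divisible by $(1-u)^n$, and modulo $1-u$ we have $t=s^{-1}$ and $M_\gamma$ is diagonal with $i$th entry $s^a$.

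The moves S0 give $Y(k)(k')\sim Y(k+k')$, and so S1 gives $Y(k+\mathbf{1})\sim Y(k)$. Borrowing the term of \cite{NNS}, we call $\langle Y(k)\rangle$ a {\it snail}.

\begin{lemma}\label{lem34}
Suppose that a long diagram $L$ contains $Y(k)$, where $Y\in\cY$ and the arcs appear in the order $1,\dots,p$. Let $L_0$ be obtained by erasing this copy, and let $h_i$ be the sum of the exponents of the endpoints of $L_0$ that precede the $i$th arc. Then
$$L\sim L_0\,\langle Y(k+h)\rangle.$$
\end{lemma}

\begin{proof}
Suppose that the $i$th arc is immediately followed by an endpoint of $L_0$ with exponent $a$. By adding a multiple of $\mathbf{1}$ to $k$, we arrange $k_i=a$. Then S2, applied inside the shells on the other arcs, carries the $i$th arc past this endpoint. It lowers $k_i$ by $a$ and raises $h_i$ by $a$, so $k+h$ is constant modulo $\Z\mathbf{1}$. In this way we carry the arcs $p,p-1,\dots,1$ in turn to the end of $L_0$. There $h=0$, because the exponents of all endpoints have sum zero.
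\end{proof}

\begin{proposition}\label{prop35}
Let $[Y,k]$ be the $\sim$-class of $\langle Y(k)\rangle$.
\begin{itemize}
\item[{\rm (i)}] If $Z=Y_1(k^1)\cdots Y_m(k^m)$ with $Y_j\in\cY$, then the class of $\langle Z(k)\rangle$ is the product of the classes $[Y_j,k^j+k]$.
\item[{\rm (ii)}] The products of the classes $[Y,k]$ form an abelian group $\cP$.
\item[{\rm (iii)}] If $L\equiv_nL'$, then $L\sim L'P$ for some $P\in\cP$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Apply Lemma~\ref{lem34} to the factors, beginning with the last. Each time $h=k$, since the exponents on an arc of a gate have sum zero. The shells that remain are removed by S0.

(ii) Lemma~\ref{lem34} with $h=0$ shows that a snail commutes with every long diagram. By (i) and S3, the class $[Y^*,k]$ is inverse to $[Y,k]$.

(iii) By the induction hypothesis, $L$ and $L'$ are connected by deletions and insertions of gates in $\cY$. Lemma~\ref{lem34} proves the assertion for a deletion. Since $\cP$ is a group, it holds for an insertion as well.
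\end{proof}

\section{The nilpotent case (algebraic part)}\label{sec4}

We write $\cP$ additively. It has infinite rank, but only finitely many relations are still missing.

\begin{lemma}\label{lem41}
The subgroup $\cP_0=\{P\in\cP\mid P\equiv_{n+1}1\}$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\cP_E$ be the subgroup generated by all $[E^{ij},k]$. By S4 and Proposition~\ref{prop35}(i),
$$[Y,k+2e_i]-2[Y,k+e_i]+[Y,k]\in\cP_E$$
for all $Y$, $i$, and $k$. Hence $\cP/\cP_E$ is generated by the finitely many $[Y,k]$ with $k\in\{0,1\}^p$. It suffices to prove $\cP_0\cap\cP_E=0$.

By S0 and S1, the class $[E^{ij},k]$ depends only on $m=k_j-k_i$ and on the order of $i$ and $j$. Denote it by $\alpha_m$ for $j<i$ and by $\beta_m$ for $j>i$. With $g_m=\theta(1-u)^{n-1}s^m$, their pairs $(\omega,M)$ are $(1,1+g_m)$ and $(1-g_m,(1-g_m)^{-1})$, respectively. Therefore $\sum(a_m\alpha_m+b_m\beta_m)$ has
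$$\omega\equiv1-\sum b_mg_m,\qquad M\equiv1+\sum(a_m+b_m)g_m\pmod{(1-u)^{n+1}}.$$
The $g_m$ are linearly independent over $\Z$ modulo $(1-u)^{n+1}$. So this element lies in $\cP_0$ only if all $a_m$ and $b_m$ vanish.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{thm31}}]
Let $\cS_{n+1}$ consist of S0--S4 and the moves $P_j\leftrightarrow1$, where the $P_j$ represent finitely many generators of $\cP_0$. Suppose that $L\equiv_{n+1}L'$. By Proposition~\ref{prop35}(iii) we have $L\sim L'P$, and (\ref{eq1}) gives $P\in\cP_0$. Hence $P$ can be removed.
\end{proof}

We now turn to closed diagrams. Call an ideal $I$ {\it good} if there is a finite set of moves between string diagrams such that closed diagrams $D$ and $D'$ are connected by these moves alone exactly when $\bG_D-\bG_{D'}\in I$. Inserting $O^{\pm1}$ is a Reidemeister move and multiplies $\bG_D$ by $u^{\pm1}$. Hence $\bG_K$ modulo a good ideal is local.

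\begin{theorem}\label{thm42}
An ideal $I$ containing $(1-u)^n$ for some $n\geq1$ is good.
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_r$ generate $I$. We use $\cS_{n+1}$ and the moves $E_{\pm f_i}\leftrightarrow1$. The former change $G$ by an element of $\theta\Lambda\cap(1-u)^{n+1}\Lambda=\theta(1-u)^n\Lambda$. By Lemma~\ref{lem21}, the latter change one matrix entry by $\pm\theta f_i$. Thus all of them preserve $\bG$ modulo $I$.

Conversely, let $L$ and $L'$ be long diagrams with $G_L-G_{L'}\in\theta I$. By Lemma~\ref{lem24}(ii) and Theorem~\ref{thm31}, we can multiply $\omega_L$ by any element of $V$ without changing $G_L$, by applying $\cS_{n+1}$ and moving the base point of the closure. By Lemma~\ref{lem24}(i), we may therefore assume $\omega_L\equiv\omega_{L'}$ modulo $(1-u)^{n+1}$. Since $M=1-G/\omega$, there is an $f\in I$ with
$$M_{L'}\equiv(1+\theta f)M_L\pmod{(1-u)^{n+1}}.$$
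Write $f$ as a sum of terms $\pm s^at^bf_i$, and let $Z$ be the product of the corresponding diagrams $E_{\pm f_i}(a,b)$. Then $\langle Z\rangle$ has $(\omega,M)=(1,1+\theta f)$ and can be removed by our moves. Since $L\langle Z\rangle\equiv_{n+1}L'$, Theorem~\ref{thm31} completes the proof.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{thm11}}]
The equivalence follows from Theorem~\ref{thm42}. For the last assertion, suppose that $\bG_{K'}\equiv u^{k_n}\bG_K$ modulo $(1-u)^n$ for all $n$. If $\bG_K=0$, then $\bG_{K'}=0$. Otherwise, let $(1-u)^m$ be the highest power dividing $\bG_K$. For $n\geq m+2$ we have $u^{k_n}\equiv u^{k_{m+2}}$ modulo $(1-u)^2$, and so $k_n=k_{m+2}$. Hence $\bG_{K'}=u^{k_{m+2}}\bG_K$.
\end{proof}

\section{The finite case}\label{sec5}

Reversing the orientations of the circle and of all chords transposes the matrix of a diagram and exchanges $s$ and $t$. Thus goodness and locality are symmetric in $s$ and $t$. A prime ideal that does not contain $1-u$ cannot contain both $1-s$ and $1-t$. When we work at such a prime, we may therefore assume that it does not contain
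$$\eta=(1-t)(1-u).$$

To allow $1-s$ to vanish, we divide it out of the matrix. For a nonempty set $S$ of edges, let $X(S)$ be the $\Lambda$-module of linear forms in the $x_e$ $(e\in S)$ whose coefficient sum is divisible by $1-s$. Call the forms $x_e-x_{e'}$ and $(1-s)x_e$ {\it basic}. For any $e_0\in S$, the forms $x_e-x_{e_0}$ $(e\ne e_0)$ and $(1-s)x_{e_0}$ are a basis of $X(S)$. Write $X$ when $S$ consists of all edges. Every relation $r_v$ lies in $X$, and the determinant of the relations in this basis is
\begin{equation}\label{eq3}
G_D/(1-s)=\eta\,\bG_D.
\end{equation}

\begin{lemma}\label{lem51}
Let $v$ be a vertex of a closed diagram, $\varphi$ a basic form, and $f\in\Lambda$. Inserting $H_f$ or $E_f$ suitably has the effect of replacing $r_v$ by $r_v-\eta f\varphi$. Any insertion of $H_f$ or $E_f$ changes $\bG$ by a multiple of $f$.
\end{lemma}

\begin{proof}
Put the last arc immediately after $v$ and the other arcs on the edges occurring in $\varphi$, and apply Lemma~\ref{lem21}. Every insertion has this form after adding marked points, so the second assertion follows from (\ref{eq3}).
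\end{proof}

For the next two statements, let $I$ and $Q$ be ideals with $I+Q=\Lambda$ such that $R=\Lambda/Q$ is a finite local ring in which $\eta$ is a unit. For each $\lambda\in R$, fix an $f\in I$ with $\eta f\equiv\lambda$ modulo $Q$. We call $H_f$ and $E_f$ the {\it forks} of weight $\lambda$. There are finitely many forks, and by Lemma~\ref{lem51} they do not affect $\bG$ modulo $I$.

We regard the last arc of a fork as its {\it write point} and the other arcs as its {\it read points}. Modulo $Q$, a fork reads a basic form $\varphi$ and adds $\lambda\varphi$ at its write point. We compute $\bG$ modulo $Q$ by (\ref{eq3}) in $X\otimes R$.

\begin{lemma}\label{lem52}
There is a finite set of moves between unions of forks, each preserving $\bG$ modulo $Q$, that connects any two closed diagrams which consist of forks and have the same $\bG$ modulo $Q$.
\end{lemma}

\begin{proof}
It is enough to use moves in which the numbers of forks and arcs are bounded in terms of $R$. Divide the circle into consecutive intervals $W_1,Z_1,\dots,W_p,Z_p$, with the write points in the $W_i$ and the read points in the $Z_i$. Let $x_i$ be the variable on $Z_i$, with indices modulo $p$. The relations reduce to
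$$r_i=x_i-x_{i-1}-\varphi_i,$$
where $\varphi_i\in X\otimes R$ is the total amount added in $W_i$.

(1) {\it Normal form.} Adjacent read points can be exchanged, and so can adjacent write points. Forks with adjacent write points can be replaced according to the linear relations among their forms. Only relations with at most three terms are needed to expand $\varphi_i$ in the basis $x_j-x_p$, $(1-s)x_p$. We thus reach a normal form with one fork for each nonzero coefficient. It depends only on $(r_1,\dots,r_p)$.

(2) {\it Row operations.} Let $j\ne i$. Insert a fork that adds $-\lambda(x_i-x_i)=0$ in $W_j$, and move the read point of the second $x_i$ backward through $W_i$. Each time it passes the write point of a fork, compensate by a new fork that reads the same form as that fork and writes in $W_j$. Each step replaces two forks by three, with $\omega=1$ and the same relations in $X\otimes R$. At the end, $r_j$ has become $r_j+\lambda r_i$.

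(3) {\it Elimination.} Suppose that $p\geq2$ and some $x_i$ has a unit coefficient in some relation. By row operations, we make its coefficients $1$ in $r_i$, $-1$ in $r_{i+1}$, and $0$ elsewhere. Then no $\varphi_j$ involves $x_i$. By (1) we can empty $Z_i$, which lowers $p$. We may thus assume that $p=1$, or that the coefficients of all $x_i$ in all relations lie in the maximal ideal $\fm$ of $R$.

(4) {\it Large corank.} Fix $b\geq1$ with $\fm^b=0$. If $p\leq b$, the normal form has boundedly many forks. Suppose that $p>b$. By subtracting rows that agree on $x_1,\dots,x_b$, we arrange that at most $|R|^b$ rows involve these variables. In the normal form, boundedly many forks now read $Z_1,\dots,Z_b$.

For each $i\leq b$, one of these forks reads $Z_i$ and writes in $W_i$, and another reads $Z_i$ and writes in $W_{i+1}$. Move these two write points next to $Z_i$. Let $T$ consist of all forks that read $Z_1,\dots,Z_b$, with each $Z_i$ and its two neighboring write points on a single arc. In any diagram containing $T$, the columns of $x_1,\dots,x_b$ have entries in $\fm$, so $\bG\in Q$. Hence deleting a further fork in the presence of $T$ is a bounded move that preserves $\bG$ modulo $Q$. We delete all forks outside $T$.

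(5) {\it Conclusion.} We have reached the closure of a long diagram $P$ with boundedly many forks. By (\ref{eq1}),
$$\bG_{PL}=\omega_L\bG_P+(\omega_P-\theta\,\bG_P)\bG_L$$
for every long diagram $L$. So we may replace $P$ by any bounded union of forks with the same $(\omega,\bG)$ modulo $Q$. Choose the fork $E_f$ with $f\equiv-\bG_P$ modulo $Q$. The diagram $\langle E_f\rangle$ has $(\omega,\bG)=(1,-f)$. Apply to it the last construction in Lemma~\ref{lem24}(ii), using forks of weights $\pm(\omega_P-1)$. The result can replace $P$, and in its closure the two added forks cancel by (1). We arrive at the closure of $\langle E_f\rangle$, which depends only on $\bG_P$ modulo $Q$.
\end{proof}

\begin{proposition}\label{prop53}
If $I$ is good, then so is $I\cap Q$.
\end{proposition}

\begin{proof}
Regard a chord $\gamma$ as a string diagram on two arcs. The rows of $M_\gamma-1$ lie in $X$. Hence there is a union $\widehat\gamma$ of forks, with read points before write points on both arcs, that has the same relations as $\gamma$ in $X\otimes R$. Put $\widetilde\gamma=\gamma\,\widehat{\gamma^{-1}}$. In computing $\bG$, we may replace $\widetilde\gamma$ by $\gamma$ modulo $I$, and we may erase it modulo $Q$.

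For a diagram $T$, let $\widetilde T$ be obtained by replacing every chord $\gamma$ by $\widetilde\gamma$. The following finitely many moves preserve $\bG$ modulo both $I$ and $Q$:
\begin{itemize}
\item[(a)] $\gamma\leftrightarrow\widetilde\gamma\,\widehat\gamma$;
\item[(b)] passing a read or write point across an arc of $\widetilde\gamma$;
\item[(c)] $\widetilde T\leftrightarrow\widetilde{T'}$ for the moves $T\leftrightarrow T'$ that show $I$ is good;
\item[(d)] the moves of Lemma~\ref{lem52}.
\end{itemize}
By (a), a closed diagram $D$ becomes the superposition of $\widetilde D$ and a union of forks. The latter has the same $\bG$ modulo $Q$ as $D$. By (b), the two parts pass freely through each other, so (c) and (d) can be applied to them independently. If $\bG_D-\bG_{D'}\in I\cap Q$, then (c) connects the first parts and (d) connects the second parts.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{thm12}, (ii)$\Rightarrow$(i)}]
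Put $z=1-u$. Since $(\Lambda/I)[z^{-1}]$ is finite, $z^m(z^m-1)\in I$ for some $m\geq1$. The idempotent $z^m$ splits $\Lambda/I$ as the product of $\Lambda/(I+(z^m))$ and $(\Lambda/I)[z^{-1}]$. The second factor is a product of finite local rings in which $z$ is a unit. The ideal $I+(z^m)$ is good by Theorem~\ref{thm42}. We add the local factors one at a time by Proposition~\ref{prop53}, exchanging $s$ and $t$ when necessary.
\end{proof}

\section{The infinite case}\label{sec6}

In this section, the two tangles of a move may connect their boundary points differently. Let $\fp$ be a maximal ideal with $\eta\notin\fp$, and put $F=\Lambda/\fp$. For a closed diagram $D$, let $d_\fp(D)$ be the codimension of the span of its relations in $X\otimes F$. By (\ref{eq3}), we have $d_\fp(D)=0$ if and only if $\bG_D\notin\fp$.

\begin{lemma}\label{lem61}
Suppose that $\bG_{T\cup C}\doteq\bG_{T'\cup C}\pmod\fp$ for every admissible $C$, and that $\bG_{T\cup C_0}\notin\fp$ for some admissible $C_0$. Then $d_\fp(T\cup C)=d_\fp(T'\cup C)$ for every admissible $C$.
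\end{lemma}

\begin{proof}
Put a marked point on every arc of each tangle. Let $S_T$ and $S_C$ be the sets of edges of $T\cup C$ that meet $T$ and $C$, respectively. The modules $X(S_T)$ and $X(S_C)$ are direct summands of $X$, and $X/X(S_C)$ is free on the interior edges of $T$. For $C=C_0$, the relations form a basis of $X\otimes F$. Hence
\begin{itemize}
\item[(a)] the relations of $T$ are independent in $X(S_T)\otimes F$, and
\item[(b)] they span $(X/X(S_C))\otimes F$.
\end{itemize}
These properties concern $T$ alone, so they hold for every $C$.

Suppose that $d=d_\fp(T\cup C)>0$. By (a), there is a vertex $v$ of $C$ such that $r_v$ lies in the span of the other relations. By (b), some basic form $\varphi\in X(S_C)$ lies outside the span of all relations. By Lemma~\ref{lem51}, an insertion inside $C$ replaces $r_v$ by $r_v-\eta\varphi$. This keeps $C$ admissible and lowers $d_\fp(T\cup C)$ by one. It changes $d_\fp(T'\cup C)$ by at most one, since it alters a single relation.

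After $d$ steps we obtain $C_1$ with $d_\fp(T\cup C_1)=0$. The hypothesis gives $d_\fp(T'\cup C_1)=0$, and therefore $d_\fp(T'\cup C)\leq d$. The opposite inequality follows by symmetry.
\end{proof}

\begin{lemma}\label{lem62}
For any $g\in\fp\cap(1+\eta\Lambda)$, there are closed diagrams $D_1$ and $D_2$ with $\bG_{D_i}=-g^2$ and $d_\fp(D_i)=i$.
\end{lemma}

\begin{proof}
For $h=1-\eta f$, let $L_h$ be obtained by joining the arcs of $H_f$ in the order $1,3,2$. Its relations reduce over $\Lambda$ to the single relation $h(x_{\rm out}-x_{\rm in})$. Let $D_1$ and $D_2$ be the closures of $\langle E_1\rangle L_{g^2}$ and $\langle E_1\rangle L_gL_g$. Both have $G=-\theta g^2$ by (\ref{eq1}). They have two and three variables, respectively. In each case, the only relation that is nonzero in $X\otimes F$ is $x_1-(1+\theta)x_0$.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{thm12}, (i)$\Rightarrow$(ii)}]
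Suppose that $(\Lambda/I)[(1-u)^{-1}]$ is infinite. A finitely generated ring of dimension zero is finite, so there is a non-maximal prime $\fq\supset I$ with $1-u\notin\fq$. By symmetry, we may assume $\eta\notin\fq$.

Suppose that a finite set of moves characterizes $\bG_K$ modulo $I$, and include the Reidemeister moves in it. Call a move $T\leftrightarrow T'$ in this set {\it essential} if $\bG_{T\cup C_0}\notin\fq$ for some admissible $C_0$. Choose one such polynomial for each essential move, and let $a\notin\fq$ be the product of these polynomials and $\eta$. Since $\Lambda$ is a Jacobson ring, there is a maximal ideal $\fp\supsetneq\fq$ with $a\notin\fp$. By Lemma~\ref{lem61}, every essential move preserves $d_\fp$.

As $\eta\notin\fp$, there is a $g\in\fp\cap(1+\eta\Lambda)$. If $g\in\fq$, add to it $\eta$ times an element of $\fp\setminus\fq$; thus we may assume $g\notin\fq$. The diagrams $D_1$ and $D_2$ of Lemma~\ref{lem62} have the same polynomial, so they are connected by our moves. Every diagram on the way has $\bG\doteq-g^2\not\equiv0$ modulo $\fq$, so only essential moves occur. This contradicts $d_\fp(D_1)\ne d_\fp(D_2)$.
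\end{proof}

\section{The case of classical knots}\label{sec7}

In this section, a local move is a pair of classical tangles $T$ and $T'$ in a ball with the same $2p\geq2$ oriented boundary points. A tangle $C$ in the complementary ball is admissible if $T\cup C$ and $T'\cup C$ are knots. We write $\Sigma$ for double branched covers. For an odd prime $\ell$, put $d_\ell(K)=\dim H_1(\Sigma_K;\Z/\ell)$. It vanishes if and only if $\ell\nmid\det K$. The next lemma uses the symplectic description of tangles (cf.~\cite{Prz}).

\begin{lemma}\label{lem71}
Suppose that $\det(T\cup C)=\det(T'\cup C)$ for every admissible $C$, and that $\ell\nmid\det(T\cup C_0)$ for some admissible $C_0$. Then the move preserves $d_\ell$.
\end{lemma}

\begin{proof}
All homology groups have coefficients in $\Z/\ell$. Let $V$ be the first homology of the surface $\partial\Sigma_T$, which has genus $p-1$. The kernel $U_T$ of $V\to H_1(\Sigma_T)$ is Lagrangian. Let $c_T$ be the dimension of the cokernel. The Mayer--Vietoris sequence gives
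$$d_\ell(T\cup C)=c_T+c_C+\dim(U_T\cap U_C).$$
In particular, $c_T=c_{T'}=c_{C_0}=0$. It remains to prove $U_T=U_{T'}$.

Inserting a pure braid in a collar of $C_0$ gives an admissible $C$ with $c_C=0$. By A'Campo \cite{AC}, pure braids realize the level $2$ subgroup of ${\rm Sp}(2p-2,\Z)$. This subgroup maps onto ${\rm Sp}(V)$ because $\ell$ is odd. Hence every Lagrangian occurs as such a $U_C$. By the hypothesis, a Lagrangian is therefore transverse to $U_T$ if and only if it is transverse to $U_{T'}$. Any vector outside $U_T$ lies in a Lagrangian transverse to $U_T$, so it is also outside $U_{T'}$. Thus $U_T=U_{T'}$.
\end{proof}

We use Watson's generalization \cite{Wat} of Kanenobu's knots \cite{Kan}. Let $X_a$ be the three-strand tangle with a horizontal row of $a$ half twists on the first two strands. Thus $X_{\pm1}=\sigma_1^{\pm1}$, and $X_0$ has a cup and a cap. For a prime $\ell=4q+1$, put $\beta=\sigma_2^{-1}\sigma_1\sigma_2^{-2q}$, and let $K(a,b)$ be the closure of $X_a\beta X_b\beta^{-1}$.

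\begin{lemma}\label{lem72}
Each $K(a,b)$ is a knot, and the following hold.
\begin{itemize}
\item[{\rm (i)}] $d_\ell(K(0,0))=2$ and $d_\ell(K(2,-2))=1$.
\item[{\rm (ii)}] $K(0,0)$ and $K(2,-2)$ have the same HOMFLYPT polynomial, Khovanov homology, and knot Floer homology.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The number $d_\ell$ is the dimension of the space of Fox $\ell$-colorings modulo constants. Record the colors of the three strands by $(x_1-x_2,x_2-x_3)$. This suffices, because braids and the $X_a$ preserve $x_1-x_2+x_3$. On these vectors, $\sigma_1$, $\sigma_2$, and $\beta$ act by
$$\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
\begin{pmatrix}1&-1\\0&1\end{pmatrix},\quad\mbox{and}\quad
B=\begin{pmatrix}2q+1&\ell\\1&2\end{pmatrix}.$$
A coloring of $X_a$ has input $(am,w)$ and output $(am,w+m)$, with $m$ and $w$ arbitrary. So the colorings of $K(a,b)$ are the solutions of
$$B(am,w+m)=(bm',w'),\qquad B(am,w)=(bm',w'+m').$$
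Eliminating $w'$ and $m'=-2m$ leaves
$$\ell m=0,\qquad\bigl((2q+1)a+2b\bigr)m+\ell w=0.$$
Modulo $2$ there is only the zero solution, so $K(a,b)$ is a knot. Modulo $\ell$, the coefficient of $m$ in the second equation is $0$ for $(a,b)=(0,0)$ and $-3\ne0$ for $(a,b)=(2,-2)$.

(ii) Both knots are obtained from $K(2,0)$ by changing one crossing $\sigma_1$ to $\sigma_1^{-1}$ in a twist region, where we draw $X_0$ with two opposite crossings. In either case, the smoothing that turns the region into the identity braid cancels $\beta$ with $\beta^{-1}$ and gives the two-component unlink. This is therefore the oriented smoothing, and the two crossings have the same sign. The skein relation now gives the same HOMFLYPT polynomial.

Each of the two changes is a full twist of the band in a band sum of two unknots. Such a twist preserves knot Floer homology by \cite[Theorem~3.1]{HW}. Finally, $K(a,-a)$ and $K(a+1,-a-1)$ have the same Khovanov homology by \cite[Lemma~4.2]{Wat}, where the strands are numbered in the opposite order.
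\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{thm13}}]
Each invariant in the statement determines the determinant. Suppose that a finite set of moves characterizes it. Discard the moves with no admissible tangle, and choose an admissible $C_0$ for each of the others. Take a prime $\ell\equiv1\pmod4$ that divides none of the finitely many odd numbers $\det(T\cup C_0)$. By Lemma~\ref{lem71}, all the moves preserve $d_\ell$. By Lemma~\ref{lem72}, the knots $K(0,0)$ and $K(2,-2)$ have the same invariant but different $d_\ell$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, {\it Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. {\bf 54} (1979), 318--327.

\bibitem{Gou} M. Goussarov, {\it Variations of knotted graphs. The geometric technique of $n$-equivalence}, St. Petersburg Math. J. {\bf 12} (2001), 569--604.

\bibitem{GPV} M. Goussarov, M. Polyak, and O. Viro, {\it Finite-type invariants of classical and virtual knots}, Topology {\bf 39} (2000), 1045--1068.

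\bibitem{Hab} K. Habiro, {\it Claspers and finite type invariants of links}, Geom. Topol. {\bf 4} (2000), 1--83.

\bibitem{HW} M. Hedden and L. Watson, {\it On the geography and botany of knot Floer homology}, Selecta Math. {\bf 24} (2018), 997--1037; arXiv:1404.6913.

\bibitem{Kan} T. Kanenobu, {\it Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. {\bf 97} (1986), 158--162.

\bibitem{Kau} L. H. Kauffman, {\it On knots}, Ann. of Math. Stud. {\bf 115}, Princeton Univ. Press, 1987.

\bibitem{MY} J.-B. Meilhan and A. Yasuhara, {\it Arrow calculus for welded and classical links}, Algebr. Geom. Topol. {\bf 19} (2019), 397--456.

\bibitem{Mel} B. Mellor, {\it Alexander and writhe polynomials for virtual knots}, J. Knot Theory Ramifications {\bf 25} (2016), 1650050.

\bibitem{NS} S. Naik and T. Stanford, {\it A move on diagrams that generates S-equivalence of knots}, J. Knot Theory Ramifications {\bf 12} (2003), 717--724.

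\bibitem{NNS} T. Nakamura, Y. Nakanishi, and S. Satoh, {\it Writhe polynomials and shell moves for virtual knots and links}, arXiv:1905.03489.

\bibitem{Nik} I. Nikonov, {\it On skein invariants}, arXiv:2412.19122.

\bibitem{Prz} J. H. Przytycki, {\it From $3$-moves to Lagrangian tangles and cubic skein modules}, in: Advances in topological quantum field theory, Kluwer, 2004, 71--125.

\bibitem{ST} S. Satoh and K. Taniguchi, {\it The writhes of a virtual knot}, Fund. Math. {\bf 225} (2014), 327--342.

\bibitem{Saw} J. Sawollek, {\it On Alexander--Conway polynomials for virtual knots and links}, arXiv:math/9912173.

\bibitem{SW} D. S. Silver and S. G. Williams, {\it Polynomial invariants of virtual links}, J. Knot Theory Ramifications {\bf 12} (2003), 987--1000.

\bibitem{Wat} L. Watson, {\it Knots with identical Khovanov homology}, Algebr. Geom. Topol. {\bf 7} (2007), 1389--1407; arXiv:math/0606630.

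\end{thebibliography}

\end{document}
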